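\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Dist}{{\rm Dist}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[]{A Sharpened Strichartz Inequality for Arbitrary Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharpened Strichartz inequality with explicit constants for the Schr\"odinger equation in two dimensions, assuming neither symmetry nor positivity of the initial data. The remainder measures the distance to Gaussians and its leading coefficient is optimal. We also show that the best global stability constant is strictly smaller than the local one, which implies that it is attained.
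\end{abstract}

\maketitle

\section{Introduction}
Given $f\in L^2(\R^d)$, let $u(x,t)$ be the solution of
\begin{equation*}
{\rm (SE)}\qquad \partial_t u=i\Delta u,\qquad u(x,0)=f(x).
\end{equation*}
For admissible exponents, the Strichartz estimate bounds the $L^q_tL^p_x$-norm of $u$ by a multiple of $\|f\|_{L^2}$. When $(p,q,d)$ is one of $(4,4,2)$, $(6,6,1)$, $(4,8,1)$, the best constant is known and the maximizers are the nonzero elements of
$$
\G=\{Ae^{-B|x|^2+v\cdot x}: A,B\in\C,\ \re B>0,\ v\in\C^d\};
$$
see \cite{Fo,HZ,Ca,BBCH}. In two dimensions the sharp estimate is
\begin{equation}\label{sharp}
\|u\|_{L^4(\R^2\times\R)}\leq \frac1{\sqrt2}\|f\|_{L^2(\R^2)}.
\end{equation}

Write $\Dist$ for the distance in $L^2$. Gon\c{c}alves \cite{Gon} showed that radial data satisfy the stronger bound
\begin{equation}\label{radial}
\|u\|_{L^4(\R^2\times\R)}\leq \frac1{\sqrt2}\|f\|_{L^2(\R^2)}\bigg[1-\gamma\frac{\Dist^2(f\otimes f,L^2_{rad}(\R^4))}{\|f\|^4_{L^2(\R^2)}}\bigg]^{1/4}
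\end{equation}
with $\gamma=4/\pi^2$. Using a theorem of Christ \cite{Ch1}, he deduced a version with the distance from $f$ to Gaussians, and he asked whether that version extends to non-radial data. The optimal value $\gamma=3/4$ follows from the method of Gon\c{c}alves and Zagier \cite{GZ}. The analogues of \eqref{radial} for even data on the line are proved in \cite{GZ} and by Suzuki \cite{Su}.

For general data, Gon\c{c}alves and Negro \cite{GN} proved that
\begin{equation}\label{BE}
\tfrac12\|f\|^2_{L^2(\R^2)}-\|u\|^2_{L^4(\R^2\times\R)}\geq C\,\Dist^2(f,\G)
\end{equation}
for some $C>0$, by an argument that gives no value for $C$. Let $C_*$ be the largest such constant. Two recent papers address it. Gon\c{c}alves, Negro and Oliveira e Silva \cite[Theorem 1.4]{GNO} obtained \eqref{BE} with $C=1/614424$ for \emph{nonnegative} $f$. For complex data their result controls only $\Dist(|f|,\G)$. Di and Yan \cite{DY} computed the constant $1/8$ given by the second variation at a Gaussian, so that $C_*\leq 1/8$. They proved that $C_*$ is attained \emph{provided} $C_*<1/8$, and left this condition open.

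In this paper we prove \eqref{BE} with $C=1/44$ for all complex data, as a consequence of a finer inequality whose leading term is optimal. We also prove that $C_*<1/8$. We do not determine the exact value of $C_*$.

\subsection{Main results}
For $0\neq f\in L^2(\R^d)$ let
$$
\delta(f)=\frac{\Dist^2(f,\G)}{\|f\|_{L^2}^2}=1-\sup_{0\neq g\in\G}\frac{|\la f,g\ra|^2}{\|f\|_{L^2}^2\|g\|_{L^2}^2}.
$$

\begin{theorem}\label{main}
Let $0\neq f\in L^2(\R^2)$ and let $u$ solve {\rm (SE)} with initial data $f$. Then
$$
\|u\|_{L^4(\R^2\times\R)}\leq \frac1{\sqrt2}\|f\|_{L^2(\R^2)}\big[1-\Lambda(\delta(f))\big]^{1/4},
$$
where
$$
\Lambda(\delta)=\begin{cases}\frac12\delta-\frac{11}{16}\delta^2, & 0\leq\delta\leq \frac4{11},\\[2pt] \frac1{11}, & \frac4{11}\leq \delta\leq 1.\end{cases}
$$
The coefficient $\frac12$ is optimal: even for radial data, the inequality fails for every function $\Lambda$ with $\liminf_{\delta\to0}\Lambda(\delta)/\delta>\frac12$.
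\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Inequality \eqref{radial} holds for \emph{every} $f$ with $\gamma=1/11$, once $f$ is translated and modulated so that a nearest Gaussian $g$ is radial. Indeed, $g\otimes g$ is then radial, so the quotient in \eqref{radial} is at most $1-(1-\delta)^2\leq\min\{2\delta,1\}$, while $\Lambda(\delta)\geq\min\{\delta/4,1/11\}$.
\item The idea of making a local estimate global by following a monotone flow is due to Christ \cite{Ch2} and was developed in \cite{DEFFL}. In \cite{GNO} it is applied with the heat flow of \cite{BBCH}, which acts on $|f|^2$ and so loses the phase. We use Eldan's stochastic localization \cite{El} instead. It keeps the phase, and it is monotone on average because $\|u\|_{L^4}^4$ is a mean of Schatten norms (Lemmas \ref{schatten} and \ref{monotone}). The same formula gives a local estimate on the large range $\delta\leq4/11$.
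\end{enumerate}

Since $\Lambda(\delta)\geq\delta/11$ and $\sqrt{1-s}\leq1-s/2$, we obtain the following.

\begin{corollary}\label{cor}
For every $0\neq f\in L^2(\R^2)$,
\begin{equation}\label{Gamma}
\|u\|_{L^4(\R^2\times\R)}\leq \frac1{\sqrt2}\|f\|_{L^2(\R^2)}\bigg[1-\Gamma\frac{\Dist^2(f,\G)}{\|f\|^2_{L^2(\R^2)}}\bigg]^{1/4}
\end{equation}
with $\Gamma=1/11$, and \eqref{BE} holds with $C=1/44$.
\end{corollary}

Let $\Gamma_*$ be the largest constant in \eqref{Gamma}. One might hope that the local values $\Gamma=1/2$ and $C=1/8$ are valid globally. Both fail for the function $x_1e^{-|x|^2/2}$.

\begin{theorem}\label{strict}
We have
$$
\frac1{11}\leq\Gamma_*\leq\frac{27e}{4(27e-32)}=0.4432\ldots,\qquad
\frac1{44}\leq C_*\leq\frac{27e(2-\sqrt3)}{4(27e-32)}=0.1187\ldots
$$
In particular $C_*<1/8$, and there is $f\in L^2(\R^2)\setminus\G$ for which \eqref{BE} is an equality with $C=C_*$.
\end{theorem}

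The same function is extremal among odd data. The corresponding statement for $(p,q,d)=(6,6,1)$ is due to Gon\c{c}alves and Zagier \cite{GZ}.

\begin{theorem}\label{odd}
If $f\in L^2(\R^2)$ is odd, then $\|u\|^4_{L^4(\R^2\times\R)}\leq\frac3{16}\|f\|^4_{L^2(\R^2)}$. Equality holds for $f(x)=x_1e^{-|x|^2/2}$.
\end{theorem}

\subsection{The other even exponents}
The two-dimensional result carries over to both one-dimensional cases, again for arbitrary complex data.

\begin{theorem}\label{oneD}
Let $0\neq f\in L^2(\R)$ and let $u$ solve {\rm (SE)} with initial data $f$. Then
\begin{align*}
\|u\|_{L^8_tL^4_x(\R\times\R)}&\leq 2^{-1/4}\|f\|_{L^2(\R)}\big[1-\tfrac1{11}\delta(f)\big]^{1/8},\\
\|u\|_{L^6(\R\times\R)}&\leq 12^{-1/12}\|f\|_{L^2(\R)}\big[1-\tfrac4{99}\delta(f)\big]^{1/6}.
\end{align*}
\end{theorem}

\noindent{\bf Remark.} The first inequality was known for even data \cite{Su} and for nonnegative data \cite{GNO}, with an unspecified constant in the first case and a much smaller one in the second. The second inequality was proved with an unspecified constant in \cite{GN}, and with an explicit one for nonnegative data in \cite{GNO}. It is also related to recent results in quantum information; see Section \ref{quantum}.

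\section{Preliminaries}
From now on $\|\cdot\|$ is the $L^2$-norm and $\fint$ is the mean over $\theta\in[0,2\pi]$. For $0\neq f\in L^2(\R^2)$ we define the deficit
$$
\D(f)=1-\frac{4\|u\|^4_{L^4(\R^2\times\R)}}{\|f\|^4}.
$$
Both $\D$ and $\delta$ are continuous on $L^2(\R^2)\setminus\{0\}$ and unchanged by scalar multiplication. The inequality in Theorem \ref{main} reads $\D(f)\geq\Lambda(\delta(f))$.

\subsection{The Strichartz norm as a mean of Schatten norms}
We use two formulas of Hundertmark and Zharnitsky \cite{HZ} (see also \cite{BBCH}). For $f\in L^2(\R^2)$,
\begin{equation}\label{HZ2}
4\|u\|^4_{L^4(\R^2\times\R)}=\la P(f\otimes f),f\otimes f\ra,
\end{equation}
where $P$ is the orthogonal projection onto the functions on $\R^4$ invariant under the rotations that fix $(1,0,1,0)$ and $(0,1,0,1)$. For $f\in L^2(\R)$,
\begin{equation}\label{HZ1}
\sqrt{12}\,\|u\|^6_{L^6(\R\times\R)}=\la P'(f\otimes f\otimes f),f\otimes f\otimes f\ra,
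\end{equation}
where $P'$ projects onto the functions on $\R^3$ invariant under the rotations that fix $(1,1,1)$.

For $F\in L^2(\R^2)$ let $T_F$ be the operator on $L^2(\R)$ with kernel $F(x_1,x_2)$, and put $\rho_F=T_FT_F^*$. The Hilbert--Schmidt norm of $\rho_F$ satisfies $\|\rho_F\|_{\HS}\leq\|F\|^2$, and it does not change if the two variables of $F$ are exchanged. Let $R_\theta$ be the rotation by $\theta$ and write $f^\theta=f\circ R_\theta$.

\begin{lemma}\label{schatten}
For $f\in L^2(\R^2)$ we have
\begin{equation}\label{purity}
4\|u\|^4_{L^4(\R^2\times\R)}=\fint\|\rho_{f^\theta}\|^2_{\HS}\d\theta.
\end{equation}
If $f\neq0$ and $a_{m,n}(\theta)$ are the coefficients of $f^\theta$ in an orthonormal basis of the form $\{h_m\otimes h_n\}$, then
\begin{equation}\label{minors}
\|f\|^4\D(f)=2\fint\sum_{m<m',\,n<n'}|a_{m,n}a_{m',n'}-a_{m,n'}a_{m',n}|^2\d\theta.
\end{equation}
\end{lemma}

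\begin{proof}
On functions of $(x,y)\in\R^2\times\R^2$, the operator $P$ keeps $x+y$ fixed and averages $x-y$ over its circle. We may therefore compute $P$ by averaging over the reflections of $x-y$ rather than over its rotations. Consider the reflection that reverses the direction $R_\theta(1,0)$. In the rotated coordinates it exchanges $x_1$ and $y_1$ and fixes $x_2$ and $y_2$. Its contribution to \eqref{HZ2} is
$$
\int_{\R^4}f^\theta(y_1,x_2)f^\theta(x_1,y_2)\ov{f^\theta(x_1,x_2)f^\theta(y_1,y_2)}\d x\d y=\|\rho_{f^\theta}\|_{\HS}^2.
$$
This proves \eqref{purity}. Expanding the square shows that the sum in \eqref{minors}, taken over all $m,m',n,n'$, equals $2\|f\|^4-2\|\rho_{f^\theta}\|_{\HS}^2$. The unrestricted sum is four times the restricted one, and \eqref{minors} follows.
\end{proof}

For $t\geq0$ and $y\in\R^2$ define
$$
\mu_{t,y}(x)=\exp\big(\tfrac12y\cdot x-\tfrac t4|x|^2\big).
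$$

\begin{lemma}\label{monotone}
Let $0\neq f\in L^2(\R^2)$, let $t>0$, and let $Y$ be a centered Gaussian vector in $\R^2$ with covariance $tI$. Then
$$
\E\|f\mu_{t,Y}\|^2=\|f\|^2\qquad\text{and}\qquad\E\big[\|f\mu_{t,Y}\|^2\,\D(f\mu_{t,Y})\big]\leq\|f\|^2\,\D(f).
$$
\end{lemma}

\begin{proof}
We have $\mu_{t,Y}(x)=\nu_1(x_1)\nu_2(x_2)$, where $\nu_1,\nu_2$ are independent random positive functions with $\E\,\nu_j(s)^2=1$ for every $s$. This gives the first identity.

For $F\neq0$ put $J(F)=\|\rho_F\|_{\HS}^2/\|F\|^2$. The kernel of $\rho_{F\nu_2}$ is
$$
\int_\R F(x_1,x_2)\ov{F(x_1',x_2)}\,\nu_2(x_2)^2\d x_2,
$$
so $\E\rho_{F\nu_2}=\rho_F$. By the triangle and Cauchy--Schwarz inequalities,
$$
\|\rho_F\|_{\HS}^2\leq\big(\E\|\rho_{F\nu_2}\|_{\HS}\big)^2\leq\E\|F\nu_2\|^2\;\E J(F\nu_2)=\|F\|^2\,\E J(F\nu_2).
$$
Thus $J(F)\leq\E J(F\nu_2)$. The same holds for multiplication by $\nu_1$, because $J$ is symmetric in the two variables. By independence, $J(F)\leq\E J(F\mu_{t,Y})$.

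The law of $Y$ is rotation invariant, so $J(f^\theta)\leq\E J((f\mu_{t,Y})^\theta)$ for each $\theta$. Average in $\theta$ and use \eqref{purity} in the form $\|f\|^2\D(f)=\|f\|^2-\fint J(f^\theta)\d\theta$.
\end{proof}

\subsection{Hermite functions}
Let $h_n$ be the normalized Hermite functions, with $h_0(s)=\pi^{-1/4}e^{-s^2/2}$. The Bargmann transform \cite{Ba} identifies $L^2(\R^2)$ unitarily with the entire functions $G$ on $\C^2$ for which $\|G\|^2=\pi^{-2}\int|G|^2e^{-|z|^2}$ is finite. It sends $h_m\otimes h_n$ to $z_1^mz_2^n/\sqrt{m!n!}$ and commutes with the rotations $R_\theta$. It maps $\G$ onto the multiples of
$$
G_{\zeta,v}(z)=\exp\big(\tfrac\zeta2(z_1^2+z_2^2)+v_1z_1+v_2z_2\big),\qquad|\zeta|<1,\quad v\in\C^2.
$$
A Gaussian integration gives
\begin{equation}\label{Gnorm}
\|G_{\zeta,v}\|^2=\frac1{1-|\zeta|^2}\exp\bigg(\frac{|v|^2+\re\big(\ov\zeta(v_1^2+v_2^2)\big)}{1-|\zeta|^2}\bigg)\geq\frac{e^{|v|^2/(1+|\zeta|)}}{1-|\zeta|^2},
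\end{equation}
with equality when $\zeta\leq0$ and $v\in\R^2$.

A second orthonormal basis is given by
$$
e_{p,q}=\frac{(z_1+iz_2)^p(z_1-iz_2)^q}{\sqrt{2^{p+q}\,p!\,q!}},\qquad p,q\geq0,
$$
and it satisfies $e_{p,q}^\theta=e^{i(p-q)\theta}e_{p,q}$. Hence, if $f=\sum w_{p,q}e_{p,q}$, the Hermite coefficients of $f^\theta$ are
\begin{equation}\label{amn}
a_{m,n}(\theta)=\sum_{p+q=m+n}\la e_{p,q},h_m\otimes h_n\ra\,w_{p,q}\,e^{i(p-q)\theta}.
\end{equation}
For $N=p+q$ and $0\leq n\leq N$ put $b_n(p,q)=|\la e_{p,q},h_{N-n}\otimes h_n\ra|^2$. The frequencies in \eqref{amn} are distinct, so
\begin{equation}\label{parseval}
\fint|a_{m,n}|^2\d\theta=\sum_{p+q=m+n}b_n(p,q)|w_{p,q}|^2.
\end{equation}

\begin{lemma}\label{blemma}
Let $N=p+q\geq2$ and $s=(p-q)^2/N$. The numbers $b_n=b_n(p,q)$ satisfy $\sum_nb_n=1$, $b_n=b_{N-n}$ and
$$
b_0=2^{-N}\binom Np,\qquad b_1=s\,b_0,\qquad b_2=\frac{N(1-s)^2}{2(N-1)}\,b_0.
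$$
Moreover, $b_0\leq\frac38$ if $N\geq3$, and $b_0-2b_1-b_2\leq\frac18$ if $N\geq5$.
\end{lemma}

\begin{proof}
The sum is $\|e_{p,q}\|^2=1$. Write $(1+y)^p(1-y)^q=\sum k_ny^n$. Then
$$
b_n=2^{-N}\binom Np\binom Nn^{-1}k_n^2.
$$
The symmetry and the three formulas follow from $|k_n|=|k_{N-n}|$, $k_0=1$, $k_1=p-q$ and $k_2=((p-q)^2-N)/2$.

The maximum of $b_0$ over $p$ is nonincreasing in $N$. It equals $\frac38$, $\frac5{16}$, $\frac{35}{128}$, $\frac{63}{256}$ for $N=3,5,7,9$ respectively. Since $(1-s)^2\geq1-2s$,
$$
b_0-2b_1-b_2\leq(1-2s)\frac{N-2}{2(N-1)}\,b_0\leq\frac{N-2}{2(N-1)}\,b_0.
$$
The right side is at most $\frac25\cdot\frac5{16}=\frac18$ for $N=5,6$, at most $\frac37\cdot\frac{35}{128}<\frac18$ for $N=7,8$, and at most $\frac12\cdot\frac{63}{256}<\frac18$ for $N\geq9$.
\end{proof}

\section{Proof of Theorem \ref{main}}
In Steps 1--3 we assume that $\|f\|=1$ and $\delta=\delta(f)\leq4/11$, and we prove
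\begin{equation}\label{local}
\D(f)\geq\tfrac12\delta-\tfrac{11}{16}\delta^2.
\end{equation}
Step 4 treats larger $\delta$, and Step 5 proves optimality.

\medskip
\noindent{\bf Step 1.} We first normalize $f$. The unitary maps
$$
f(x)\mapsto\lambda\,e^{i(c+b|x|^2+\xi\cdot x)}f(\lambda(x-x_0)),\qquad\lambda>0,\quad b,c\in\R,\quad x_0,\xi\in\R^2,
$$
preserve $\G$ and act transitively on its unit vectors. In each rotated frame they are tensor products of two unitary operators on $L^2(\R)$, so they preserve $\D$ by \eqref{purity}. Unit Gaussians tend weakly to zero when $(\lambda,b,x_0,\xi)$ leaves every compact set, so $\Dist(f,\G)$ is attained. We may therefore assume that a nearest Gaussian is $\alpha e_{0,0}$, where $\alpha=\sqrt{1-\delta}$.

The difference $f-\alpha e_{0,0}$ is orthogonal to the tangent space of $\G$. This space is the complex span of $1,x_1,x_2,|x|^2$ times $e^{-|x|^2/2}$, that is, of $e_{0,0},e_{1,0},e_{0,1},e_{1,1}$. Hence
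$$
w_{0,0}=\alpha,\qquad w_{1,0}=w_{0,1}=w_{1,1}=0.
$$
Put
$$
\eta=|w_{2,0}|^2+|w_{0,2}|^2,\qquad\kappa=\sum_{p+q\geq3}|w_{p,q}|^2,
$$
so that $\delta=\eta+\kappa$. By \eqref{amn} we have $a_{0,0}=\alpha$, $a_{1,0}=a_{0,1}=0$ and
$$
a_{2,0}=-a_{0,2}=\tfrac12\big(w_{2,0}e^{2i\theta}+w_{0,2}e^{-2i\theta}\big).
$$
In particular,
\begin{equation}\label{a20}
\Big|\fint a_{2,0}^2\d\theta\Big|\leq\fint|a_{2,0}|^2\d\theta=\frac\eta4.
\end{equation}
Keeping only the terms of \eqref{minors} that contain $a_{0,0}$, we get
\begin{equation}\label{Msum}
\tfrac12\D(f)\geq\sum_{m,n\geq1}\fint|M_{m,n}|^2\d\theta,\qquad M_{m,n}=\alpha a_{m,n}-a_{m,0}a_{0,n}.
\end{equation}

\medskip
\noindent{\bf Step 2.} We estimate the terms of \eqref{Msum} in four groups. We will use the elementary inequality
\begin{equation}\label{young}
|X-Y|^2\geq\frac K{K+1}|X|^2-K|Y|^2,\qquad K>0.
\end{equation}

(i) If $m=1$ or $n=1$, then $|M_{m,n}|^2=\alpha^2|a_{m,n}|^2$.

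(ii) Let $m=n=2$. Since $\fint a_{2,2}\d\theta=\frac12w_{2,2}$, the bound \eqref{a20} gives
$$
\fint|M_{2,2}|^2\d\theta\geq\Big|\fint M_{2,2}\d\theta\Big|^2\geq\tfrac14\alpha^2|w_{2,2}|^2-\tfrac14\alpha|w_{2,2}|\eta.
$$

(iii) Let $m=2$ and $n\geq3$, or the reverse. We claim that
\begin{equation}\label{row2}
\fint|M_{2,n}|^2\d\theta\geq\tfrac23\alpha^2\fint|a^*_{2,n}|^2\d\theta-2\fint|a_{2,0}|^2|a^*_{0,n}|^2\d\theta.
\end{equation}
Here the star has no effect unless $n=4$. The function $a^*_{2,4}$ is $a_{2,4}$ with the terms containing $w_{4,2}$ and $w_{2,4}$ removed, and $a^*_{0,4}$ is $a_{0,4}$ with the term containing $w_{2,2}$ removed.

For $n\neq4$, the claim is \eqref{young} with $K=2$. For $n=4$, first apply to $M_{2,4}$ the orthogonal projection of $L^2([0,2\pi])$ that deletes the frequencies $\pm2$. It turns $a_{2,4}$ into $a_{2,4}^*$. It has the same effect on $a_{2,0}a_{0,4}$ as on $a_{2,0}a^*_{0,4}$, because their difference is a constant multiple of $a_{2,0}$. Now \eqref{young} gives \eqref{row2}. The same argument applies to $M_{n,2}$.

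For every $\theta$, Bessel's inequality gives
$$
\sum_{n\geq3}\big(|a^*_{0,n}|^2+|a^*_{n,0}|^2\big)\leq\kappa-|w_{2,2}|^2.
$$
By \eqref{a20}, the total amount subtracted in this group is at most $\frac12\eta(\kappa-|w_{2,2}|^2)$.

(iv) If $m,n\geq3$, then \eqref{young} with $K=1/2$ gives
$$
|M_{m,n}|^2\geq\tfrac13\alpha^2|a_{m,n}|^2-\tfrac12|a_{m,0}|^2|a_{0,n}|^2.
$$
Let $U=\sum_{m\geq3}|a_{m,0}|^2$ and $V=\sum_{n\geq3}|a_{0,n}|^2$. We have $U+V\leq\kappa$ for every $\theta$, and $\fint(U+V)\d\theta\leq\frac34\kappa$ by \eqref{parseval} and Lemma \ref{blemma}. So the total amount subtracted in this group is
$$
\tfrac12\fint UV\d\theta\leq\tfrac18\fint(U+V)^2\d\theta\leq\tfrac3{32}\kappa^2.
$$

\medskip
\noindent{\bf Step 3.} By \eqref{parseval}, the positive terms in (i)--(iv) add up to $\alpha^2\sum c_{p,q}|w_{p,q}|^2$, where the sum runs over $p+q\geq2$ with $(p,q)\neq(1,1)$, and $c_{p,q}=c_{q,p}$. Lemma \ref{blemma} gives the following values.
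$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
(p,q)&(2,0)&(2,1)&(3,0)&(2,2)&(3,1)&(4,0)&(4,2)\\ \hline
c_{p,q}&\frac12&\frac14&\frac34&\frac14&\frac12&\frac12&\geq\frac5{16}
\end{array}
$$
The entry for $(2,2)$ comes from (ii). The others come from (i), which contributes $b_1$ when $p+q=2$ and $2b_1$ when $p+q\geq3$. Every remaining pair has $p+q\geq5$, and for such pairs
$$
c_{p,q}=2b_1+\tfrac43b_2+\tfrac13(1-2b_0-2b_1-2b_2)=\tfrac13-\tfrac23(b_0-2b_1-b_2)\geq\tfrac14.
$$
Thus the positive terms are at least $\frac14\alpha^2(\delta+\eta)$, and \eqref{Msum} yields
$$
\tfrac12\D(f)\geq\tfrac14\alpha^2(\delta+\eta)-\tfrac14\alpha|w_{2,2}|\eta-\tfrac12\eta\big(\kappa-|w_{2,2}|^2\big)-\tfrac3{32}\kappa^2.
$$
We now use $\frac14\alpha|w_{2,2}|\leq\frac1{32}\alpha^2+\frac12|w_{2,2}|^2$ and $\kappa^2\leq\delta^2-2\eta\kappa$ to obtain
$$
\tfrac12\D(f)\geq\tfrac14\alpha^2\delta-\tfrac3{32}\delta^2+\tfrac1{32}\eta\,(7\alpha^2-10\kappa).
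$$
The last term is nonnegative, because $\alpha^2\geq7/11$ and $\kappa\leq4/11$. Substituting $\alpha^2=1-\delta$ proves \eqref{local}.

\medskip
\noindent{\bf Step 4.} Let $\delta_0=4/11$. By \eqref{local}, $\D\geq1/11$ on the set $\{\delta=\delta_0\}$. We show that $\D(f)\geq1/11$ also when $\delta(f)>\delta_0$. By density we may assume that $f$ is continuous and compactly supported, with $\|f\|=1$.

Let $W_t$ be a standard Brownian motion in $\R^2$ starting at $0$, and put
$$
f_t=f\mu_{t,W_t},\qquad Z_t=\|f_t\|^2,\qquad H_t=Z_t\,\D(f_t).
$$
The map $t\mapsto f_t$ is a continuous path in $L^2(\R^2)\setminus\{0\}$ with $f_0=f$, and
$$
f_{t+s}=f_t\,\mu_{s,W_{t+s}-W_t}.
$$
By Lemma \ref{monotone}, $Z_t$ is a continuous martingale and $H_t$ is a continuous nonnegative supermartingale.

Let $\tau=\inf\{t:\delta(f_t)\leq\delta_0\}$. If $\tau$ is finite then $\delta(f_\tau)=\delta_0$, and hence $H_\tau\geq Z_\tau/11$. Optional stopping gives, for each $t>0$,
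\begin{equation}\label{stop}
\D(f)\geq\E H_{\min\{\tau,t\}}\geq\tfrac1{11}\E\big[Z_\tau\mathbf 1_{\tau\leq t}\big]=\tfrac1{11}\E\big[Z_t\mathbf 1_{\tau\leq t}\big]=\tfrac1{11}\big(1-\E[Z_t\mathbf 1_{\tau>t}]\big).
\end{equation}
On the event $\{\tau>t\}$ we have $\delta_0Z_t\leq\Dist^2(f_t,\G)$. We compare $f_t$ with the Gaussian $f(W_t/t)\,\mu_{t,W_t}\in\G$. Writing the expectation as an integral over $y=W_t/t$, we find
\begin{align*}
\delta_0\,\E[Z_t\mathbf 1_{\tau>t}]&\leq\E\int_{\R^2}|f(x)-f(W_t/t)|^2\mu_{t,W_t}(x)^2\d x\\
&=\int_{\R^2}\int_{\R^2}|f(x)-f(y)|^2\,\frac t{2\pi}e^{-t|x-y|^2/2}\d x\d y.
\end{align*}
This tends to $0$ as $t\to\infty$, because translations are continuous in $L^2$. Letting $t\to\infty$ in \eqref{stop} gives $\D(f)\geq1/11$. The inequality of Theorem \ref{main} is proved.

\medskip
\noindent{\bf Step 5.} Optimality is a second variation computation, in agreement with the spectral gap found in \cite{DY,GNO}. For $\varepsilon>0$ consider the radial function
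$$
\varphi_\varepsilon=e_{0,0}+\varepsilon e_{2,2},\qquad e_{2,2}=\sqrt{\tfrac38}\,(h_4\otimes h_0+h_0\otimes h_4)+\tfrac12h_2\otimes h_2.
$$
One of the minors in \eqref{minors} equals $\varepsilon/2$ and the others are $O(\varepsilon^2)$. Hence $\D(\varphi_\varepsilon)=\frac12\varepsilon^2+O(\varepsilon^4)$.

To compute $\delta(\varphi_\varepsilon)$, we claim that $|\la G,e_{2,2}\ra|\leq L(\|G\|-1)$ for all $G=G_{\zeta,v}$, with an absolute constant $L$. This is clear if $\|G\|\geq2$. If $\|G\|\leq2$, then \eqref{Gnorm} gives
$$
|\zeta|^2+\tfrac12|v|^2\leq\|G\|^2-1\leq3(\|G\|-1).
$$
The claim follows, since $\la G,e_{2,2}\ra$ is a fixed linear combination of $\zeta^2$, $\zeta(v_1^2+v_2^2)$ and $(v_1^2+v_2^2)^2$. For $\varepsilon\leq1/L$ we conclude that $|\la G,\varphi_\varepsilon\ra|\leq\|G\|$, with equality for $G=1$. Therefore $\delta(\varphi_\varepsilon)=\varepsilon^2/(1+\varepsilon^2)$, and $\D(\varphi_\varepsilon)/\delta(\varphi_\varepsilon)\to1/2$ as $\varepsilon\to0$. \qed

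\section{Proofs of Theorems \ref{strict}, \ref{odd} and \ref{oneD}}

\begin{proof}[Proof of Theorem \ref{strict}]
The lower bounds are Corollary \ref{cor}. For the upper bounds, note that
$$
\Gamma_*=\inf_{f\notin\G}\frac{\D(f)}{\delta(f)},\qquad C_*=\inf_{f\notin\G}\frac{1-\sqrt{1-\D(f)}}{2\delta(f)}.
$$
Take $\psi=h_1\otimes h_0$, which is a multiple of $x_1e^{-|x|^2/2}$. The operator with kernel $\psi^\theta=\cos\theta\,h_1\otimes h_0-\sin\theta\,h_0\otimes h_1$ has singular values $|\cos\theta|$ and $|\sin\theta|$. By \eqref{purity},
\begin{equation}\label{psi}
\D(\psi)=1-\fint(\cos^4\theta+\sin^4\theta)\d\theta=\tfrac14.
\end{equation}
The Bargmann transform of $\psi$ is $z_1$, so $|\la\psi,G_{\zeta,v}\ra|=|v_1|$. By \eqref{Gnorm} and its equality case,
$$
1-\delta(\psi)=\sup_{0\leq r<1}\,\sup_{s\geq0}\,(1-r^2)\,s\,e^{-s/(1+r)}=\sup_{0\leq r<1}\frac{(1-r^2)(1+r)}e=\frac{32}{27e}.
$$
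Both upper bounds follow, and in particular $C_*<1/8$. The theorem of Di and Yan \cite[Theorem 1.3]{DY} states, in dimension two, that the infimum defining $C_*$ is attained if $C_*<1/8$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $\|f\|=1$. Write $f^\theta=F_1+F_2$, where $F_1$ is odd in $x_1$ and even in $x_2$, and $F_2$ is even in $x_1$ and odd in $x_2$. Then $\rho_{f^\theta}$ is the direct sum of $\rho_{F_1}$, acting on odd functions, and $\rho_{F_2}$, acting on even functions. Hence
$$
\|\rho_{f^\theta}\|_{\HS}^2\leq\|F_1\|^4+\|F_2\|^4=\tfrac12\big(1+r(\theta)^2\big),
$$
where
$$
r(\theta)=\|F_1\|^2-\|F_2\|^2=\int_{\R^2}f^\theta(x_1,x_2)\ov{f^\theta(x_1,-x_2)}\d x.
$$
In polar coordinates $f=\sum_{k\text{ odd}}f_ke^{ik\phi}$ with radial functions $f_k$, and then $r(\theta)=\sum_k\la f_k,f_{-k}\ra e^{2ik\theta}$. Therefore
$$
\fint r^2\d\theta\leq2\sum_{k>0}\|f_k\|^2\|f_{-k}\|^2\leq\tfrac12\sum_{k>0}\big(\|f_k\|^2+\|f_{-k}\|^2\big)^2\leq\tfrac12.
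$$
By \eqref{purity}, $4\|u\|_{L^4}^4\leq3/4$. The case of equality is \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneD}]
Let $\|f\|=1$. Every element of $\G$ in two variables is a product of two Gaussians in one variable, so $1-\delta(f\otimes f)\leq(1-\delta(f))^2$. Corollary \ref{cor} gives
\begin{equation}\label{tensor}
\D(f\otimes f)\geq\tfrac1{11}\delta(f\otimes f)\geq\tfrac1{11}\delta(f).
\end{equation}
The solution with data $f\otimes f$ is $u(x_1,t)u(x_2,t)$. Thus $4\|u\|^8_{L^8_tL^4_x}=1-\D(f\otimes f)$, and the first inequality follows.

For the second, let $F=f\otimes f\otimes f\otimes f$ and $\mathbf 1=(1,1,1,1)$. Let $\Pi$ project onto the functions on $\R^4$ invariant under all rotations that fix $\mathbf 1$. For $1\leq j\leq4$, let $\Pi_j$ project onto those invariant under the rotations that fix both $\mathbf 1$ and the $j$th coordinate vector. By \eqref{HZ1},
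$$
\la\Pi_jF,F\ra=\sqrt{12}\,\|u\|_{L^6}^6\qquad\text{for each }j.
$$

Expand in spherical harmonics on $\mathbf 1^\perp\cong\R^3$. The range of $\Pi$ is the part of degree $0$. In degree $k$, the operator $\Pi_j$ projects onto a zonal harmonic, and the four poles are the vertices of a regular tetrahedron. The Gram matrix of the four normalized zonal harmonics therefore has off-diagonal entries $\ell_k=P_k(-1/3)$, where $P_k$ is the Legendre polynomial. Its eigenvalues are $1+3\ell_k$ and $1-\ell_k$.

We have $\ell_1=\ell_2=-\frac13$, $\ell_3=\frac{11}{27}$ and $\ell_4=\frac1{81}$. For $k\geq5$, Bernstein's inequality $\sin\vartheta\,P_k(\cos\vartheta)^2<2/(\pi k)$ (see \cite[Theorem 7.3.3]{Sz}) gives $|\ell_k|<\frac{11}{27}$. So $\frac14\sum_j\Pi_j$ has norm at most $\frac59$ in every degree $k\geq1$, and
$$
\sqrt{12}\,\|u\|_{L^6}^6\leq\tfrac59+\tfrac49\|\Pi F\|^2.
$$
The rotations that define $P$ in \eqref{HZ2} fix $\mathbf 1$. Hence $\|\Pi F\|^2\leq\|PF\|^2=1-\D(f\otimes f)$, and \eqref{tensor} finishes the proof.
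\end{proof}

\section{Concluding Remarks}

\subsection{A quantum point of view}\label{quantum}
If a unit vector $f$ is regarded as a pure state of two bosonic modes, then $\rho_{f^\theta}$ is the state of one output of a beam splitter. Formula \eqref{purity} says that the Strichartz deficit is the entanglement between the two outputs, measured by the linear entropy and averaged over the angle. The convexity argument in Lemma \ref{monotone} is the standard proof that local measurements do not increase entanglement on average \cite{Vi}. It applies here because an isotropic Gaussian measurement is local for all angles at once.

Similarly, the right side of \eqref{HZ1} is the acceptance probability of the three-copy test for Gaussianity of a one-mode state studied in \cite{GWM}. The robustness of such tests was recently established for any number of modes \cite{BCWW,IOPTZ}. Those results give another route to stability for $(p,q,d)=(6,6,1)$, and we do not claim that $4/99$ improves on the constants that can be extracted from them.

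\subsection{The best constant}
Step 4 works for any $\delta_0\in(0,1)$. It shows that the function
$$
\delta_0\mapsto\inf\{\D(f):\delta(f)=\delta_0\}
$$
is nondecreasing, so any improvement of the local estimate \eqref{local} improves the global one. In \eqref{Msum} we discarded most of the minors, and we do not expect the number $11/16$ to be optimal.

By Theorem \ref{strict}, the constant $C_*$ is attained away from $\G$ and cannot be found by linearization. The best candidate we know is the extremal function of Theorem \ref{odd}. This suggests the following statement, which we have not been able to prove.

\begin{conjecture}
The constants $\Gamma_*$ and $C_*$ are both attained by $x_1e^{-|x|^2/2}$. Equivalently, both upper bounds in Theorem \ref{strict} are equalities.
\end{conjecture}

\end{document}
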